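\documentclass[12pt]{amsart}

\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Kbar}{\overline{K}}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\title[Arboreal Galois groups at almost all root points]
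{Full arboreal Galois groups at almost all root points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37P05, 11R32, 12E25}

\begin{abstract}
Let $K$ be a number field, and let $d\geq 2$ be even.
We construct rational functions $f\in K(z)$ of degree $d$ whose arboreal
Galois group has finite index in the automorphism group of the $d$-ary tree
for every root point outside a thin set, and is the whole automorphism group
for a set of root points of density one.
These functions are postcritically infinite, and the results are unconditional.
For example, $z-3/z$ gives finite index at every nonzero rational
root point that has no rational preimage.
In place of primitive prime divisors, the proof uses primes modulo which
two critical orbits collide. Such primes do not depend on the root point,
and we obtain them from quadratic reciprocity.
\end{abstract}

\maketitle

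\section{Introduction}

Fix a number field $K$ and a rational function $f\in K(z)$ of degree $d\geq 2$,
with iterates $f^n$. A point is \emph{postcritical} if it equals $f^n(c)$
for a critical point $c$ and some $n\geq 1$. The function $f$ is
\emph{postcritically finite} or \emph{postcritically infinite}
according to the number of such points.
If $x_0\in K$ is not postcritical, then the sets $f^{-n}(x_0)$ form the levels
of a $d$-ary tree $T_\infty$ with root $x_0$, in which each point is joined to its image.
Put
\[ K_n:=K\big(f^{-n}(x_0)\big), \qquad G_n:=\Gal(K_n/K),
\qquad G_\infty:=\varprojlim G_n .\]
The \emph{arboreal Galois group} $G_\infty$ is a closed subgroup of $\Aut(T_\infty)$,
and $G_n$ is its image in $\Aut(T_n)$, where $T_n$ is the tree cut off at level $n$.

The central problem about these groups is to prove a counterpart of
Serre's open image theorem \cite{Serre}. Apart from explicit exceptions,
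$G_\infty$ should have finite index in the group obtained from a transcendental
root point, and that group is typically all of $\Aut(T_\infty)$ \cite{Odoni}.
See \cite[Conjecture~3.11]{Jones} and \cite[Question~1.1]{BGJT}.
The evidence over number fields is of three kinds.
There are finite index theorems for quadratic and cubic polynomials
that assume conjectures of $abc$ type and eventual stability \cite{BriTuc,JKetal}.
There are pairs $(f,x_0)$ of every degree with $G_\infty=\Aut(T_\infty)$,
in which the function and the root point are tailored to each other
\cite{BenJuu,HJLMS,Kadets,Looper,Specter,Stoll,Stoll2}.
Finally, for postcritically finite quadratic functions, a single finite level
decides whether $G_\infty$ is as large as possible, so Hilbert's irreducibility
theorem handles all root points outside a thin set \cite{ABCCF,BGJT}.

This last method does not reach the typical case.
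The group $\Aut(T_\infty)$ has infinitely many open subgroups of index~$2$,
and each one rules out its own thin set of root points.
Over suitable Hilbertian fields, every polynomial gives infinite index
at every root point \cite{DK,Gotshall}.
To our knowledge, no postcritically infinite function over a number field has been
shown to give finite index on a set of root points of positive density.
Our main result provides such functions in every even degree.
Here and below, density is measured by ordering the elements of $K$ by height.

\begin{thm}
\label{thm:main1}
Let $K$ be a number field, and let $d\geq 2$ be even.
There are infinitely many pairwise nonconjugate, postcritically infinite
$f\in K(z)$ of degree $d$ with the following properties.
\begin{enumerate}
\item There is an integer $N$ such that for all $x_0\in K^\times$,
\[ G_N=\Aut(T_N) \quad\Longrightarrow\quad [\Aut(T_\infty):G_\infty]<\infty .\]
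The equality on the left holds for all $x_0$ outside a thin set.
\item We have $G_\infty=\Aut(T_\infty)$ for all $x_0\in K$ outside a set of density zero.
\end{enumerate}
\end{thm}

The exceptional set in part~(2) is not thin; see Remark~\ref{rem:thin}.
Over $\QQ$, one function with both properties is $f(z)=2(z^2-7)/(3z)$.
For an even simpler function, we can name a thin set outside which the index is finite.

\begin{thm}
\label{thm:main2}
Let $K=\QQ$ and $f(z)=z-3/z$. Let $x_0\in\QQ^\times$, and suppose that
$x_0^2+12$ is not a square, that is, $x_0\notin f(\QQ^\times)$. Then:
\begin{enumerate}
\item $G_\infty$ has finite index in $\Aut(T_\infty)$.
\item If $4$ divides the numerator of $x_0$, and no prime $p\equiv 5 \pmod{12}$
divides its numerator or denominator, then $G_\infty=\Aut(T_\infty)$.
\end{enumerate}
\end{thm}

The point $x_0=0$ must be excluded, since it is fixed by the automorphism
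$z\mapsto -z$ of $f$; that situation is the subject of \cite{JonMan}.
These theorems verify the finite index conjecture at almost every root point
for the functions that we construct.
They do not settle it for all functions, and our method applies neither to
polynomials nor in odd degree.

The main difficulty is to show that the discriminants $\Delta_n$ of the equations
$f^n(z)=x_0$ are independent modulo squares.
One usually looks for a prime that divides $\Delta_n$ to odd order and divides no
earlier discriminant, and this is where the $abc$ conjecture enters.
We use primes of a different sort.

\begin{defin}
\label{def:collision}
Let $n\geq 2$. A finite place $v$ of $K$ is a \emph{collision prime of level $n$}
for $f$ if, for every $x_0\in K$ that is not postcritical and has $v(x_0)=0$,
\[ \Delta_n \text{ is not a square in } K_v, \quad\text{but}\quad
\Delta_m \text{ is a square in } K_v \text{ for all } m>n .\]
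\end{defin}

The name and the idea come from work of Pink \cite{Pink} and of
Benedetto and Dietrich \cite{BD}. When the two critical points of a quadratic function
collide at the $n$-th iterate, the square classes of $\Delta_n,\Delta_{n+1},\ldots$
do not depend on the root point, and $\Delta_n$ is a nonsquare precisely when the
critical points are Galois conjugate; see \cite[Section~3]{BD}.
A collision over $K$ forces infinite index.
We show that collisions modulo primes, at all large levels, have the opposite effect.
Two further ideas are due to Stoll, who used them for $z^2+a$ with root point $0$.
One is to obtain the required nonresidues from congruences along the critical orbit
\cite{Stoll}. The other is to attack a relation among discriminants at its lowest
index \cite[Proposition~2.3]{Stoll2}.

The paper is arranged as follows.
Section~\ref{sec:prelim} contains notation and the results that we quote.
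In Section~\ref{sec:groups}, we give a criterion for a closed subgroup
of $\Aut(T_\infty)$ to be open.
In Section~\ref{sec:collision}, we introduce two families of functions and show
how collision primes lead to the conclusions of Theorem~\ref{thm:main1}.
Section~\ref{sec:quad} treats $d=2$, including Theorem~\ref{thm:main2},
and Section~\ref{sec:higher} treats $d\geq 4$.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation}
The following notation is in force from now on.
\begin{tabbing}
\hspace{8mm} \= \hspace{18mm} \= \kill
\> $d$: \> an even integer $d\geq 2$ \\
\> $X_n$: \> the set of $d^n$ nodes at level $n$ of $T_\infty$ \\
\> $T^y$: \> the subtree consisting of a node $y$ and all nodes above it \\
\> $G$: \> a closed subgroup of $\Aut(T_\infty)$, with image $G_n$ in $\Aut(T_n)$ \\
\> $G^y$: \> the subgroup of $\Aut(T^y)$ induced by the stabilizer of $y$ in $G$ \\
\> $\OO_v$, $\Nm v$: \> the valuation ring of $K_v$, and the size of its residue field \\
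\> $(a,b)_v$: \> the quadratic Hilbert symbol at $v$
\end{tabbing}
We identify a finite place $v$ with its valuation, normalized by $v(K^\times)=\ZZ$.
Recall that $\prod_v (a,b)_v=1$ for $a,b\in K^\times$, and that
$(a,b)_v=(-1)^{v(a)}$ if $K_v(\sqrt{b})$ is the unramified quadratic extension of $K_v$.

When we write $G_N=\Aut(T_N)$ for a root point $x_0$, we include the assertion that
$f^{-N}(x_0)$ has $d^N$ elements. If $N\geq 2$, then such an $x_0$ is not postcritical.
Indeed, if $x_0=f^n(c)$ with $c$ critical, then $n>N$, and $f^{n-N}(c)$ would be a node
at level $N$ of degree at most $2d-2<d^N$ over $K$.

\subsection{Signs and relations}
Label the nodes by words in $d$ letters. An automorphism $\sigma$ carries the nodes
$n$ levels above $y$ to those $n$ levels above $\sigma(y)$, and so it permutes the words
of length $n$. As in \cite{BD,Pink}, let $\sgn_n(\sigma,y)$ be the sign of this
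permutation. We omit $y$ when it is the root. For $n\geq 1$, we have
\begin{equation}
\label{eq:signs}
\begin{aligned}
\sgn_n(\sigma\tau,y)&=\sgn_n\big(\sigma,\tau(y)\big)\sgn_n(\tau,y), \\
\sgn_{j+n}(\sigma)&=\prod_{y\in X_j}\sgn_n(\sigma,y).
\end{aligned}
\end{equation}
The second identity holds because a permutation of blocks of even size is even.

For a finite set $S$ of positive integers, put $\sgn_S:=\prod_{n\in S}\sgn_n$.
By a \emph{character} we mean a continuous homomorphism to $\{\pm1\}$.
The usual description of the abelianization of a wreath product shows that
$(\sgn_1,\ldots,\sgn_n)$ identifies $\Aut(T_n)^{\textup{ab}}$ with $\{\pm 1\}^n$.
Hence the $\sgn_S$ are all of the characters of $\Aut(T_\infty)$.

\begin{defin}
A \emph{relation} of $G$ is a nonempty finite set $S$ such that $\sgn_S$ is trivial on $G$.
The \emph{local group} of $G$ at $y$ is the group of permutations that $G^y$ induces on the
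$d$ children of $y$. We call $G$ \emph{locally full} if every local group is $S_d$.
We call $G$ \emph{nondegenerate} if it is locally full and, when $d\geq 4$,
none of the maps $G_{j+1}\to G_j$ is injective.
\end{defin}

A locally full group is transitive on every level.

\begin{lemma}
\label{lem:shift}
Suppose that $G$ is transitive on $X_j$, and let $y\in X_j$.
If $S$ is a relation of $G^y$, then $S+j$ is a relation of $G$.
In particular, if $d=2$ and no $\sgn_n$ is trivial on $G$, then $G$ is locally full.
\end{lemma}

\begin{proof}
By transitivity, $S$ is a relation of $G^{x}$ for every $x\in X_j$.
If $(x_1,\ldots,x_r)$ is a cycle of $\sigma\in G$ on $X_j$, then \eqref{eq:signs} gives
$\prod_i \sgn_S(\sigma,x_i)=\sgn_S(\sigma^r,x_1)=1$.
Multiplying over all cycles gives $\sgn_{S+j}(\sigma)=1$.
The last statement follows by induction on $j$, with $S=\{1\}$.
\end{proof}

\subsection{Discriminants}
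In this subsection, $K$ may be any field of characteristic zero.
Lift $f$ to a pair $F=(P,Q)$ of forms of degree $d$, and write $F^n=(P_n,Q_n)$.
For $x_0\in K$ not postcritical, let $\Delta_n$ be the discriminant
of the form $H_n:=P_n-x_0Q_n$.
A nonempty finite set $S$ is then a relation of $G_\infty$ if and only if
$\prod_{n\in S}\Delta_n$ is a square in $K$.

Let $D:=(P_XQ-PQ_X)/Y$, the form that vanishes at the critical points.
According to \cite[Theorem~3.4 and Corollary~3.5]{BD},
\[ \Delta_n=(-1)^{d^n(d-1)/2}\,\Delta_{n-1}^d\,
\Res(P,Q)^{d^{n-1}(d^{n-1}-2)}\,\Res(H_n,D), \qquad \Delta_0=1. \]
Write $a\sim b$ if $a/b$ is a square in $K^\times$. Since $d$ is even, we obtain
\begin{equation}
\label{eq:disc}
\Delta_n\sim C_n\Res(H_n,D),
\end{equation}
where $C_n=1$ for $n\geq 2$, and $C_1\in K^\times$ does not depend on $x_0$.

\subsection{Density}
Let $K$ be a number field again, and let $H_K$ be the multiplicative height relative to $K$.
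The number of $x\in K$ with $H_K(x)\leq B$ is asymptotic to a constant times $B^2$
\cite{Schanuel}. The \emph{density} of a subset of $K$ is the limiting proportion
of these points that it contains. We use three known results.

\begin{thm}[Hilbert irreducibility; see {\cite[Chapters~9 and~13]{SerreMW}}]
\label{thm:HIT}
If the equation $f^N(z)=x$ has Galois group $\Aut(T_N)$ over $K(x)$, then
$G_N=\Aut(T_N)$ for all $x_0\in K$ outside a thin set. Thin sets have density zero.
\end{thm}

\begin{thm}[Equidistribution; see {\cite[Section~3]{Peyre}}]
\label{thm:equi}
Let $U_v\subseteq\PP^1(K_v)$ be compact open sets, for finitely many finite places $v$.
The set of $x\in K$ lying in every $U_v$ has density $\prod_v\mu_v(U_v)$, where
$\mu_v$ is the $\PGL(2,\OO_v)$-invariant probability measure.
\end{thm}

\begin{thm}[\cite{BGHKST}]
\label{thm:periods}
Let $L$ be a number field, let $f\in L(z)$ have degree at least $2$,
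and let $\alpha,\beta\in L$. If $\alpha$ is not in the forward orbit of $\beta$,
then the same is true modulo a positive proportion of the primes of $L$.
\end{thm}

\section{Open subgroups of $\Aut(T_\infty)$}
\label{sec:groups}

In even degree, the size of a nondegenerate group is governed by its relations.
The reason is the following lemma.

\begin{lemma}
\label{lem:socle}
If $G$ is nondegenerate, then for every $j\geq 0$, the only simple $G$-submodule
of $\FF_2^{X_j}$ is the submodule of constant functions.
\end{lemma}

\begin{proof}
A finite $2$-group has a nonzero fixed vector in every nonzero module over $\FF_2$.
The statement therefore holds for any transitive $2$-group, which settles the case $d=2$.

Let $d\geq 4$. The corresponding statement holds for any nontrivial normal subgroup
of $S_d$ acting on $\FF_2^d$. For $d=4$, this is because the subgroup contains the
Klein four-group. For $d\geq 6$, it contains the alternating group.
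If $\phi\in\FF_2^d$ is not constant, then $\tau\phi-\phi$ has weight $2$
for a suitable $3$-cycle $\tau$, and the translates of this vector span all vectors
of even weight, including the constants.

We now use induction on $j$. Let $M$ be a simple submodule of $\FF_2^{X_{j+1}}$,
and let $E\neq 1$ be the kernel of $G_{j+1}\to G_j$.
By transitivity, $E$ acts on the children of each $y\in X_j$ through a nontrivial normal
subgroup of $S_d$. By Clifford's theorem, $M$ is a sum of simple $E$-modules.
Restricting one of these to the children of $y$ gives either zero or a simple module,
so the restriction consists of constants.
Thus $M$ is pulled back from $\FF_2^{X_j}$, and the inductive hypothesis applies.
\end{proof}

The next criterion goes back to Stoll \cite{Stoll} for $d=2$ and to
Kadets \cite[Section~2]{Kadets} for larger even degrees. We give a short proof
of the form that we need.

\begin{prop}
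\label{prop:full}
If $G$ is locally full and has no relations, then $G=\Aut(T_\infty)$.
\end{prop}

\begin{proof}
Assume that $G_n=\Aut(T_n)$, and let $E\subseteq S_d^{X_n}$ be the kernel of $G_{n+1}\to G_n$.
We must show that $E=S_d^{X_n}$.
The character $\sgn_{n+1}$ is nontrivial on $E$, since otherwise it would agree on $G$
with a product of lower signs. Hence the characters of $S_d^{X_n}$ that are trivial on $E$
form a submodule of $\FF_2^{X_n}$ that does not contain the constant function $1$.
By Lemma~\ref{lem:socle}, applied to $\Aut(T_\infty)$, this submodule is zero.

In particular, the projection of $E$ to each factor contains an odd permutation.
It is normal in the local group, so it is all of $S_d$.
Suppose that $E$ surjects onto the product of the first $r$ factors,
but not onto the product of the first $r+1$.
The elements of $E$ that are trivial in the first $r$ factors then project to a proper
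normal subgroup of the next factor, and so they are even there.
It follows that the sign in that factor agrees on $E$ with a character of $S_d^r$,
contrary to the previous paragraph.
\end{proof}

\begin{thm}
\label{thm:open}
Let $G$ be nondegenerate. Suppose there is an integer $N$ such that $\min S\leq N$
for every relation $S$ of $G$. Then $G$ has finite index in $\Aut(T_\infty)$.
\end{thm}

\begin{proof}
Together with the empty set, the relations form a group under symmetric difference,
on which $S\mapsto S\cap\{1,\ldots,N\}$ is injective.
So $G$ has only finitely many relations.
Moreover, Lemma~\ref{lem:shift} and Proposition~\ref{prop:full} give
\begin{equation}
\label{eq:sections}
G^y=\Aut(T^y) \quad\text{for all } y\in X_N .
\end{equation}
For $k\geq N$, let $\Pi_k:=\prod_{x\in X_k}\Aut(T^x)$, and let
$\Gamma_k:=G\cap\Pi_k$ be the kernel of $G\to G_k$.
For $Y\subseteq X_N$, let $\Pi_k(Y)$ be the product of those factors of $\Pi_k$
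for which $x$ lies in $T^y$ for some $y\in Y$.

\medskip
\noindent\textbf{Claim 1:} Only finitely many characters of $\Pi_k$ are trivial on $\Gamma_k$.
\smallskip

The character group of $\Pi_k$ is $\bigoplus_{n\geq 1}\FF_2^{X_k}$,
with basis $\sgn_n(\,\cdot\,,x)$, and the characters in question form a
$G_k$-submodule $M$. Suppose that $M$ is infinite.
Then for every $m$, it has a simple submodule contained in $\bigoplus_{n>m}\FF_2^{X_k}$.
By Lemma~\ref{lem:socle}, every component of an element of this submodule is constant.
By \eqref{eq:signs}, some $\sgn_{S+k}$ with $\min S>m$ is therefore trivial on $\Gamma_k$.
Thus infinitely many characters of $\Aut(T_\infty)$ restrict to characters of the
finite group $G_k$. Their quotients give infinitely many relations, which proves Claim~1.

\medskip

We now show, by induction on $|Y|$, that the image of $\Gamma_N$ in $\Pi_N(Y)$ is open.
The case $Y=X_N$ is the theorem. Assume this for $Y$, and let $z\in X_N\smallsetminus Y$.
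Let $U$ be the kernel of $\Gamma_N\to\Pi_N(Y)$, and let $V$ be the image of $U$
in $\Aut(T^z)$. It suffices to prove that the closed subgroup $V$ is open.

\medskip
\noindent\textbf{Claim 2:} For each $k\geq N$, only finitely many characters of $\Pi_k(z)$
are trivial on $V\cap\Pi_k(z)$.
\smallskip

The image $\Omega$ of $\Gamma_k$ in $\Pi_k(Y)$ is open, so it contains $\Pi_m(Y)$
for some $m\geq k$. Let $\chi$ be a character as in the claim.
Viewed as a character of $\Gamma_k$, it is trivial on $U\cap\Gamma_k$,
and hence it comes from a character $\chi'$ of $\Omega$.
The product of the restrictions of $\chi$ to $\Pi_m(z)$ and of $\chi'$ to $\Pi_m(Y)$
is then a character of $\Pi_m$ that is trivial on $\Gamma_m$.
By Claim~1, there are finitely many possibilities for the restriction of $\chi$
to the finite index subgroup $\Pi_m(z)$. Claim~2 follows.

\medskip

The group $V$ is normalized by the image of $\Gamma_N$ in $\Aut(T^z)$.
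That image is open by \eqref{eq:sections}, so it contains $\Pi_j(z)$ for some $j$.
Let $x\in X_j$ lie in $T^z$. By Claim~2, the characters $\sgn_n(\,\cdot\,,x)$
are not all trivial on $V\cap\Pi_j(z)$. Hence some $u\in V\cap\Pi_j(z)$ moves
a node $w$ of $T^x$.
We apply the double commutator argument familiar from the theory of branch groups.
For $a,b\in\Aut(T^w)$, the element $ua^{-1}u^{-1}$ is supported on $T^{u(w)}$
and so commutes with $a$ and $b$. Therefore
\[ [a,b]=\big[\,[a,u],b\,\big]\in V .\]
Conjugating by $\Aut(T^x)$ and letting $x$ vary, we see that $V$ contains the commutator
subgroup of $\Pi_k(z)$ for some $k$.
The quotient $\Pi_k(z)/(V\cap\Pi_k(z))$ is thus a profinite abelian group of exponent
at most $2$. It is finite by Claim~2.
\end{proof}

\section{Collision primes}
\label{sec:collision}

\subsection{Two families}
Each of our functions has exactly two critical points of even local degree.
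Only these two affect the discriminants modulo squares.

A function of \emph{type I} has degree $2$ and the form
\[ f(z)=\frac{1}{t}\Big(z+\frac{\delta}{z}\Big), \qquad t,\delta\in K^\times .\]
Its critical orbits are $\pm c_n$, where $c_n:=f^n(\sqrt\delta)=y_n\sqrt\delta$, with
\begin{equation}
\label{eq:yn}
y_0=1, \qquad y_{n+1}=(y_n+y_n^{-1})/t .
\end{equation}
For $n\geq 1$, define
\begin{equation}
\label{eq:kappa1}
\kappa_n(x):=\delta^2(y_{n-1}^2+1)^2-\delta t^2y_{n-1}^2x^2
= t^2c_{n-1}^2\,(c_n^2-x^2).
\end{equation}

A function of \emph{type II} has degree $d\geq 4$ and the form $f=t+\lambda g$,
with $t\in K$ and $\lambda\in K^\times$, where
\begin{equation}
\label{eq:g}
g(z)=\frac{A(z)}{z(z-1)}
\quad\text{and}\quad
g'(z)=\frac{(d-2)(z-\xi)R(z)^2}{z^2(z-1)^2} .
\end{equation}
Here $\xi\in K$, the polynomials $A,R\in K[z]$ are monic of degrees $d$ and $d/2$,
and $A(0)A(1)\neq 0$. The critical points of even local degree are $\xi$ and the fixed
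point $\infty$. Put $c_n:=f^n(\xi)$, and define
\begin{equation}
\label{eq:kappa2}
\kappa_n(x):=A(c_{n-1})+\frac{t-x}{\lambda}\,c_{n-1}(c_{n-1}-1)
=\frac{c_{n-1}(c_{n-1}-1)}{\lambda}\,(c_n-x).
\end{equation}

For both types, we also require the orbit of $c_0$ to be infinite.
Then the $c_n$ are finite and distinct, and in type~I so are the $c_n^2$.

\begin{lemma}
\label{lem:kappa}
Let $f$ be of type I or II, over any field of characteristic zero.
If $x_0$ is not postcritical, then $\Delta_n\sim C_n\kappa_n(x_0)$ for all $n\geq 1$.
\end{lemma}

\begin{proof}
In type I, take $F=(X^2+\delta Y^2,\,tXY)$, so that $D=t(X^2-\delta Y^2)$.
With $W:=Q_{n-1}(\sqrt\delta,1)$, we have $W^2\in K^\times$ and
\[ H_n(\pm\sqrt\delta,1)=W^2\big(c_{n-1}^2+\delta\mp tx_0c_{n-1}\big). \]
The product of these two values is $W^4\kappa_n(x_0)$, and \eqref{eq:disc} applies.

In type II, take $Q=X(X-Y)Y^{d-2}$.
Then $D$ is a constant times $(X-\xi Y)Y$ times the square of a form, so
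$\Res(H_n,D)\sim H_n(\xi,1)H_n(1,0)$. The second factor is
$\lambda^{1+d+\cdots+d^{n-1}}\sim\lambda$, and the first is
$Q_{n-1}(\xi,1)^d\,\lambda\,\kappa_n(x_0)$.
\end{proof}

Under the hypotheses of the next lemma, the two distinguished critical orbits
collide modulo $v$ at the $n$-th iterate.
They meet at $0$ in type~I and at $\infty$ in type~II.

\begin{lemma}
\label{lem:collision}
Let $n\geq 2$, and let $v\nmid 2$ be a finite place of $K$.
Then $v$ is a collision prime of level $n$ in each of the following cases.
\begin{enumerate}
\item $f$ is of type I, the elements $t$ and $\delta$ are units at $v$,
$\delta$ is not a square in $K_v$, and $v(y_{n-1}^2+1)>0$.
\item $f$ is of type II, $A$ and $t$ are integral at $v$, the elements
$\lambda$, $A(0)$, $A(1)$ are units at $v$, and for some $\gamma\in\{0,1\}$,
$A(\gamma)$ is not a square in $K_v$ and $v(c_{n-1}-\gamma)>0$.
\end{enumerate}
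\end{lemma}

\begin{proof}
Let $v(x_0)=0$. In case (1), we have $\kappa_n(x_0)\equiv\delta t^2x_0^2$, a nonsquare.
Next, $v(y_n)>0$, so $\kappa_{n+1}(x_0)\equiv\delta^2$.
For $m>n$ we have $v(y_m)<0$, so $\kappa_{m+1}(x_0)/(\delta y_m^2)^2\equiv 1$.

In case (2), we have $\kappa_n(x_0)\equiv A(\gamma)$, a nonsquare.
For $m\geq n$ we have $v(c_m)<0$, so $\kappa_{m+1}(x_0)/c_m^d\equiv 1$.
Now apply Lemma~\ref{lem:kappa} and Hensel's lemma.
\end{proof}

\subsection{From collision primes to Galois groups}
A place is a collision prime of at most one level. The definition also shows that
\begin{equation}
\label{eq:key}
\parbox{0.82\textwidth}{if $x_0$ is a unit at some collision prime of level $n$,
then $G_\infty$ has no relation $S$ with $\min S=n$.}
\end{equation}
One collision prime of each large level is enough for finite index.
The density statement requires two.

\begin{thm}
\label{thm:criterion}
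Let $f\in K(z)$ be of type I or II, and suppose that:
\begin{enumerate}
\item[(a)] $f$ has at least two collision primes of every sufficiently large level;
\item[(b)] the equation $f(z)=x$ has Galois group $S_d$ over $K(x)$;
\item[(c)] there is an integer $N\geq 2$ such that $G_\infty$ is nondegenerate
for every $x_0\in K$ with $G_N=\Aut(T_N)$.
\end{enumerate}
Then $f$ has properties \textup{(1)} and \textup{(2)} of Theorem~\ref{thm:main1}.
\end{thm}

\begin{proof}
First take the root point to be an indeterminate $x$.
Each node $\alpha$ is transcendental over $K$, and $K(x,\alpha)=K(\alpha)$.
By (b), the Galois group over $K(x)$ is locally full.
It has no relations, because $\kappa_n(x)$ has a simple zero at $c_n$,
where no other $\kappa_m(x)$ vanishes.
By Proposition~\ref{prop:full} and Theorem~\ref{thm:HIT}, there is a thin set
$\Theta\ni 0$ outside which $G_N=\Aut(T_N)$.

\medskip
\noindent\textbf{Statement (1).}
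Let $x_0\in K^\times$ with $G_N=\Aut(T_N)$.
Since $x_0$ is a unit at all but finitely many places, (a) and \eqref{eq:key}
show that $\min S$ is bounded over all relations $S$.
By (c) and Theorem~\ref{thm:open}, the index is finite.

\medskip
\noindent\textbf{Statement (2).}
By (c) and Proposition~\ref{prop:full}, it suffices to show that the set of
$x_0\notin\Theta$ for which $G_\infty$ has a relation has density zero.

\medskip
\noindent\textbf{Claim 1:} For fixed $n\geq 1$, the set of $x_0\notin\Theta$ for which
some relation contains $n$ has density zero.
\smallskip

Apply Theorem~\ref{thm:periods} with $L=K(c_0)$, $\alpha=c_n$ and $\beta=c_{n+1}$,
and keep only the primes of degree one.
We obtain a set $V$ of places of $K$, with $\sum_{v\in V}1/\Nm v=\infty$,
and embeddings $L\subseteq K_v$ for which $c_n$ is not periodic modulo $v$.
Discarding finitely many places, we may assume that the coefficients defining $f$
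are integral at each $v\in V$, that $c_n$ is a unit, and that $2$, $C_1$ and the leading
coefficient of $\kappa_n$ are units. We assume the same of $t$ and $\delta$ in type~I,
and of $\lambda$, $A(0)$ and $A(1)$ in type~II.

Let $v\in V$, and suppose that $v(x_0-c_n)=1$. Then $v(\kappa_n(x_0))=1$.
Let $m\neq n$. We have $c_m\not\equiv c_n$, and in type~I also $c_m\not\equiv -c_n$,
since otherwise $c_n$ would be periodic modulo $v$.
If $c_{m-1}$ does not reduce to a pole of $f$, then the second expression in
\eqref{eq:kappa1} or \eqref{eq:kappa2} shows that $\kappa_m(x_0)$ is a unit.
If it does, then the first expression shows that $v(\kappa_m(x_0))$ is even.
So no relation contains $n$.

The condition $v(x_0-c_n)=1$ has $\mu_v$-measure $(1-1/\Nm v)/(\Nm v+1)$,
and the sum of these measures over $V$ diverges.
Claim~1 now follows from Theorem~\ref{thm:equi}.

\medskip
\noindent\textbf{Claim 2:} For distinct finite places $v,v'$, the number of $x\in K^\times$
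with $H_K(x)\leq B$ that are units at neither place is $O\big(B^2/(\Nm v\Nm v')\big)$,
with a constant depending only on $K$.
\smallskip

By the finiteness of the class number and the unit theorem, we may write $x=r/s$,
where $r$ and $s$ are nonzero integers of $K$ whose conjugates are all $O(B^{1/[K:\QQ]})$.
Each of $v$ and $v'$ divides $r$ or $s$.
Distinct elements of an ideal $\mathfrak{m}$ are at distance
$\gg(\Nm\mathfrak{m})^{1/[K:\QQ]}$ from each other in $K\otimes\RR$, so $\mathfrak{m}$
contains $O(B/\Nm\mathfrak{m})$ nonzero integers of this size. Claim~2 follows.

\medskip

For each large $n$, choose distinct collision primes $v_n,v_n'$ of level $n$.
Fix a large integer $M$. If $x_0\notin\Theta$ has a relation $S$, then either $\min S\leq M$,
or else by \eqref{eq:key} there is some $n>M$ such that $x_0$ is a unit at neither $v_n$ nor $v_n'$.
By the two claims, the set of all such $x_0$ has upper density
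\[ \ll \sum_{n>M}\frac{1}{\Nm v_n\Nm v_n'}
\leq \sum_{n>M}\bigg(\frac{1}{(\Nm v_n)^2}+\frac{1}{(\Nm v_n')^2}\bigg). \]
No place occurs twice in the last sum, so it tends to $0$ as $M\to\infty$.
\end{proof}

\begin{remark}
\label{rem:thin}
For $f$ of type I or II, the set of $x_0\in K$ with $G_\infty\neq\Aut(T_\infty)$ is not thin.
For $n\geq 2$, it contains the $x$-coordinates of the $K$-points of the rational curve
$y^2=\kappa_n(x)$, which is branched over $c_n$.
For large $n$, the finitely many covers defining a given thin set are unbranched over $c_n$,
so they remain irreducible over this curve.
Hilbert's theorem, applied on the curve, gives points whose $x$-coordinates avoid the thin set.
\end{remark}

\section{Quadratic functions}
\label{sec:quad}

We begin with the explicit example, where the reciprocity argument is a congruence
modulo~$3$.

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
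The function is of type I, with $t=1$ and $\delta=-3$. The sequence
$y_0,y_1,y_2,\ldots=1,2,5/2,\ldots$ is strictly increasing.
In lowest terms, $y_n=a_n/b_n$, where $a_{n+1}=a_n^2+b_n^2$ and $b_{n+1}=a_nb_n$.
For $n\geq 1$, neither $a_n$ nor $b_n$ is divisible by $3$, and exactly one is even.
Thus $a_n^2+b_n^2$ is congruent to $2$ modulo $3$, and all its prime factors are
congruent to $1$ modulo $4$. It therefore has a prime factor $p\equiv 5\pmod{12}$.
Since $-3$ is not a square modulo $p$, Lemma~\ref{lem:collision} shows that $p$
is a collision prime of level $n+1$.

Next we show that $G_\infty$ is locally full. The discriminant $\Delta_1=x_0^2+12$
is not a square, and for $n\geq 2$,
\begin{equation}
\label{eq:example}
\Delta_n\sim 9(y_{n-1}^2+1)^2+3x_0^2y_{n-1}^2 .
\end{equation}
If $3$ does not divide the numerator of $x_0$, then \eqref{eq:example} has odd
$3$-adic valuation, and Lemma~\ref{lem:shift} applies.

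Otherwise, work over $k:=\QQ_3(\sqrt3)$, where the substitution $z=\sqrt3\,w$
turns $f$ into $w-1/w$. The root point now has positive valuation, so its two children
lie in $k$ and are congruent to $\pm1$. Let $\alpha$ be either child.
By Lemma~\ref{lem:kappa} with $\delta=-1$, the discriminants for the root point $\alpha$
are, up to squares in $k$,
\[ \alpha^2+4 \quad\text{and}\quad (y_{n-1}^2+1)^2+\alpha^2y_{n-1}^2 \quad (n\geq 2). \]
All of these reduce to $2\in\FF_3$. By Lemma~\ref{lem:shift}, every local group
in $T^\alpha$ is $S_2$. So $G_\infty$ is locally full in this case too.

Part (1) now follows from \eqref{eq:key} and Theorem~\ref{thm:open}.
Under the hypotheses of part (2), statement \eqref{eq:key} shows that every relation
contains $1$. But $\Delta_1=4((x_0/2)^2+3)$ is not a square in $\QQ_2$.
For $n\geq 2$, on the other hand, $\Delta_n\sim 1+x_0^2/(3y_n^2)$ is a square in $\QQ_2$,
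because $b_n$ is even. Hence there are no relations, and Proposition~\ref{prop:full} applies.
\end{proof}

To obtain two collision primes of each level, we take $t=u-u^{-1}$ with $u\in K^\times$.
Then \eqref{eq:yn} gives the factorization
\begin{equation}
\label{eq:factor}
y_{n+1}^2+1=\frac{(y_n^2+u^2)(y_n^2+u^{-2})}{t^2y_n^2},
\end{equation}
and we apply reciprocity to each factor.
A useful reference value is $u_0:=1+\sqrt2$.
For $u=u_0$, we have $t=2$ and $y_n=1$, and the two factors are
$4+2\sqrt2$ and $(4+2\sqrt2)/u_0^2$.

\begin{lemma}
\label{lem:q}
There are a finite place $q\nmid 3$ of $K$ and a nonempty open set $U\subseteq\OO_q^\times$
with the following property. For all $u\in U$ and $n\geq 0$, the element $y_n$ is a unit,
and the square root of each of $y_n^2+u^{2}$ and $y_n^2+u^{-2}$ generates the unramified
quadratic extension of $K_q$.
\end{lemma}

\begin{proof}
\textbf{Case 1}: $4+2\sqrt2$ is not a square in $K(\sqrt2)$.
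By the Chebotarev theorem, it is a nonresidue at some prime of $K(\sqrt2)$
that has degree one over $K$ and does not divide $6$.
Let $q$ be the place below this prime, and let $U$ be the residue class of $u_0$.

\medskip
\textbf{Case 2}: $4+2\sqrt2$ is a square in $K(\sqrt2)$.
Its square root generates a cyclic quartic extension of $\QQ$, so we must have $\sqrt2\in K$.
Let $q$ be any place above $2$. Let $U$ consist of the elements $u=1+\sqrt2(1+4s)$,
where $s\in\OO_q$ and $z^2+z-s$ is irreducible modulo $q$.
Then $u^2\equiv 2u+1$ and $t\equiv 2$ modulo $16$.
By induction, $y_n\equiv 1\pmod 8$ for all $n$. Hence
\[ y_n^2+u^2\equiv u^2y_n^2+1\equiv 4+2\sqrt2+8\sqrt2\,s \pmod{16}. \]
After division by the square $4+2\sqrt2=2\sqrt2\,u_0$, both quantities are congruent to
$1+4s$ modulo $4\sqrt2$. The square root of any such element generates the unramified
quadratic extension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1} for $d=2$]
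Take $q$ and $U$ from Lemma~\ref{lem:q}, and shrink $U$ so that it lies in one square class.
Choose a place $v_0$ above $3$. Choose a finite place $v_1\neq q$, not dividing $6$,
such that $K_{v_1}$ contains $\sqrt2$ and a square root of $4+2\sqrt2$.
Choose $\delta\in K^\times$ that has valuation $1$ at $q$ and at $v_1$, and is a nonsquare unit
at $v_0$. Let $\Sigma$ be a nonempty finite set of finite places, not containing $q$, $v_0$
or $v_1$, such that $2$ and $\delta$ are units outside $\Sigma\cup\{q,v_0,v_1\}$.

Let $e\in\{1,2\}$. Since every ray class contains infinitely many primes,
there are infinitely many $u\in K^\times$, positive at all real places, such that:
\begin{itemize}
\item $u\in U$, $\;u\equiv u_0\pmod{v_1}$, and $v_0(u)=e$;
\item at each $v\in\Sigma$, $u$ is so close to $1$ that it is a square and $|t|_v<|2|_v$;
\item $u$ is a unit at all other finite places except one, say $p$, where it has valuation $1$.
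\end{itemize}
By reciprocity, $(u,\delta)_p=(-1)^e(u,\delta)_q(u,\delta)_{v_1}$.
The last two symbols do not depend on $u$, so we may choose $e$ to make $\delta$ a square
in $K_p$. Put $f(z):=(z+\delta/z)/t$, with $t=u-u^{-1}$.

At any finite place where $|t|_v<|2|_v$, we have $|y_1|_v>1$, and hence $|y_n|_v\to\infty$.
In particular, $f$ is of type I. Its multiplier at $\infty$ is $t$, so we obtain infinitely
many conjugacy classes. We now check the hypotheses of Theorem~\ref{thm:criterion},
of which (b) is clear.

\medskip
\noindent\textbf{Hypothesis (a).}
Let $n$ be large, and let $B$ be either $y_n^2+u^2$ or $y_n^2+u^{-2}$.
Lemma~\ref{lem:q} gives $(B,\delta)_q=-1$.
The element $B$ is a square at the archimedean places, at $v_1$, and at the finitely many
finite places where $|t|_v<|2|_v$. The symbol is also trivial at $p$.
At $v_0$, induction shows that $y_n\equiv\pm1$ for even $n$ and $y_n/u\equiv\pm1$ for odd $n$.
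So $v_0(B)$ is even, and $(B,\delta)_{v_0}=1$.

By reciprocity, $(B,\delta)_v=-1$ at some further place $v$.
There $2$, $u$, $t$ and $\delta$ are units, $\delta$ is not a square, and $v(B)$ is odd.
This forces $v(B)>0$, so that $y_n$ is a unit.
By \eqref{eq:factor} and Lemma~\ref{lem:collision}, $v$ is a collision prime of level $n+2$.
If the two choices of $B$ give the same place, then that place divides $u^4-1$.
Since each place has at most one level, this happens for only finitely many $n$.

\medskip
\noindent\textbf{Hypothesis (c).}
Let $k:=K_{v_1}(\sqrt\delta)$, with residue field $\FF$.
Since $t\equiv 2$, in the coordinate $\omega=(z-\sqrt\delta)/(z+\sqrt\delta)$
the function $f$ has good reduction $\omega^2$.
As $v_1(\delta)$ is odd, every $x_0\in K$ has $\omega\equiv\pm1$.
So there is a node at level at most $1$ with $\omega\equiv-1$, and the nodes $n$ levels
above it reduce to primitive $2^{n+1}$-th roots of unity.
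By Hensel's lemma, each of these nodes has the same degree over $k$ as its reduction has
over $\FF$. From some point on, depending only on $\FF$, this degree doubles with each level.
Thus there is an $N$, independent of $x_0$, such that every level $n\geq N$ has a node
with local group $S_2$. If $G_N=\Aut(T_N)$, it follows by induction that $G_\infty$
is transitive on every level, and hence locally full.
\end{proof}

\begin{example}
Let $K=\QQ$, $u=2$ and $\delta=-7$, so that $f(z)=2(z^2-7)/(3z)$.
Here $\delta$ is a square in $\QQ_2$, and $|y_n|_3\to\infty$.
Modulo $7$, we have $t\equiv-2$ and $y_n\equiv\pm1$, so the factors $y_n^2+4$ and $y_n^2+1/4$
are the nonresidues $5$ and $3$. The argument above therefore gives (a).
It also gives (c) with $v_1=7$, the reduction now being $\omega^{-2}$.
For instance, $y_2^2+1=13\cdot73/18^2$, and $13$ and $73$ are collision primes of level $3$.
\end{example}

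\section{Higher even degrees}
\label{sec:higher}

Let $d\geq 4$ be even. The two finite poles of a function of type II will supply
the two collision primes of each level. The remaining work is to control the local groups
uniformly in the root point. We do so by producing the cycles in the next lemma
at three places of bad reduction.

\begin{lemma}
\label{lem:Sd}
A transitive subgroup of $S_d$ that contains a $(d-2)$-cycle and a $3$-cycle is all of $S_d$.
\end{lemma}

\begin{proof}
A block containing a fixed point of the $(d-2)$-cycle is invariant under that cycle.
So nontrivial blocks would have size $2$, but a $3$-cycle preserves no partition into pairs.
The group is therefore primitive. By Jordan's theorem it contains the alternating group,
and the $(d-2)$-cycle is odd.
\end{proof}

\subsection{The construction}

\begin{lemma}
\label{lem:g}
There are a function $g\in K(z)$ as in \eqref{eq:g}, a finite place $v_1$ of residue
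characteristic greater than $d$, and $z_0\in\OO_{v_1}$ with $z_0\not\equiv 0,1$, such that:
\begin{enumerate}
\item neither $A(0)$ nor $A(1)$ is a square in $K$;
\item $A(z)\equiv(z-z_0)^d$ modulo the square of the maximal ideal of $\OO_{v_1}$;
\item some fiber of $g$ consists of a triple point $\eta\in\Kbar$ and $d-3$ simple points;
\item no fiber of $g$ consists of a single point.
\end{enumerate}
\end{lemma}

\begin{proof}
When $R(0)R(1)\neq 0$, the expression for $g'$ in \eqref{eq:g} has zero residues
if and only if
\begin{align*}
2\xi R'(0)+(2\xi-1)R(0)&=0, \\
2(1-\xi)R'(1)+(2\xi-1)R(1)&=0 .
\end{align*}
These equations are linear in the two lowest coefficients of $R$, with determinant
$-(2\xi-1)^2$. Hence the functions $g$ with $\xi\neq 1/2$ are parametrized by an open subset of
an affine space. Its coordinates are $\xi$, the other $d/2-2$ coefficients of $R$,
and a constant of integration.

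Let $z_0$ satisfy $4z_0(z_0-1)=-(d-1)^2$, so that $z_0\neq 1/2$.
Choose $v_1$ of residue characteristic greater than $d$ with $z_0\in K_{v_1}$.
The derivative of $g_0(z):=(z-z_0)^d/(z(z-1))$ has numerator
\[ (z-z_0)^{d-1}\big((d-2)z^2+(2z_0+1-d)z-z_0\big). \]
By the choice of $z_0$, the quadratic factor has a double root $\eta_0$, and
$\eta_0\neq 0,1,z_0$. So $g_0$ belongs to our family over $K_{v_1}$, with
$\xi=z_0$ and $R=(z-z_0)^{d/2-1}(z-\eta_0)$.

By weak approximation, choose $g$ over $K$ that is very close to $g_0$ at $v_1$.
Require also that $\xi$ and $\xi-1$ have valuation $1$ at two auxiliary places
not dividing $d-2$. Since
\[ A(0)=-(d-2)\,\xi\, R(0)^2 \quad\text{and}\quad A(1)=(d-2)(\xi-1)R(1)^2, \]
we have (1), and (2) holds by continuity.
Exactly one root $\eta$ of $R$ is close to $\eta_0$.
The value $g(\eta)$ is close to $g_0(\eta_0)\neq 0$, whereas the values of $g$ at
its other finite critical points are close to $0$. This gives (3).
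Finally, a point of local degree $d$ could only be $\xi$, and then $A(0)=\xi^d$
would be a square. This gives (4).
\end{proof}

Fix such a $g$. Call a finite place \emph{good} if its residue characteristic exceeds $d$,
the polynomial $A$ is integral there, and $\xi$, $\xi-1$, $A(0)$, $A(1)$ are units.
By the Chebotarev theorem, choose good places $q,v_2,v_3$, distinct from each other
and from $v_1$, as follows.
At $q$, both $A(0)$ and $A(1)$ are nonsquares.
The places $v_2$ and $v_3$ split completely in $K(\eta,\sqrt{A(0)},\sqrt{A(1)})$.
In addition, $\Nm v_2>d+3$, and the points of the fiber through $\eta$ remain distinct from
each other and from $0,1,\infty$ modulo $v_3$.

Choose $\lambda\in K^\times$ with valuation $1$ at $q$ and $v_2$, and valuation $-1$
at $v_1$ and $v_3$. Let $\Sigma$ be the finite set of places, other than these four,
that are archimedean, or not good, or at which $\lambda$ is not a unit.
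Choose $t\in K$, integral outside $\Sigma\cup\{v_3\}$, such that:
\begin{itemize}
\item $t\not\equiv 0,1$ modulo $q$;
\item $t\equiv z_0$ modulo $v_1$;
\item $t\not\equiv 0,1$ and $g'(t)\not\equiv 0$ modulo $v_2$;
\item $t+\lambda g(\eta)\equiv\eta$ modulo $v_3$;
\item $|t|_v$ is large, in terms of $g$ and $\lambda$, for all $v\in\Sigma$.
\end{itemize}
The conditions at finite places can be met by the Chinese remainder theorem.
Adding a large, sufficiently divisible integer then meets the archimedean ones,
in infinitely many ways.

Put $f:=t+\lambda g$. Modulo $q$, we have $c_n\equiv t$ for all $n\geq 1$, so no $c_n$
is a pole. For $v\in\Sigma$, since $d-2\geq 2$ and $|t|_v$ is large, we have
$|c_1|_v\geq|t|_v/2$, and $|f(z)|_v\geq 2|z|_v$ whenever $|z|_v\geq|t|_v/2$.
Hence $|c_n|_v\to\infty$, and $f$ is of type II.

\begin{prop}
\label{prop:twoprimes}
The function $f$ has at least two collision primes of every sufficiently large level.
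\end{prop}

\begin{proof}
Let $\gamma\in\{0,1\}$, let $n$ be large, and consider the symbols
$(\kappa_n(\gamma),A(\gamma))_v$.
They are trivial at $v_1$, $v_2$ and $v_3$, where $A(\gamma)$ is a square.
They are trivial at each $v\in\Sigma$, where $\kappa_n(\gamma)/c_{n-1}^d\to 1$.
At $q$, the second expression in \eqref{eq:kappa2} shows that $\kappa_n(\gamma)$
has valuation $-1$, so the symbol is $-1$.

By reciprocity, the symbol is $-1$ at some further place $v$.
This place is good, $\lambda$ is a unit and $t$ is integral there, $A(\gamma)$ is not a square
in $K_v$, and $v(\kappa_n(\gamma))$ is odd.
By the first expression in \eqref{eq:kappa2}, $c_{n-1}$ is integral and not congruent to
$0$ or $1$. The second expression then gives $v(c_n-\gamma)>0$.
By Lemma~\ref{lem:collision}, $v$ is a collision prime of level $n+1$.
The two choices of $\gamma$ give different places, since $c_n$ cannot be congruent
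to both $0$ and $1$.
\end{proof}

\subsection{Local groups}
Let $x_0\in K$ be any root point that is not postcritical.
Let $v$ be one of $v_1,v_2,v_3$, and let $k$ be the maximal unramified extension of $K_v$.
The residue characteristic exceeds $d$, so every extension of $k$ generated by finitely
many nodes is tame. Such an extension is cyclic and is determined by its value group.

\begin{lemma}
\label{lem:path}
Let $2\leq e\leq d$ and $\eps=\pm1$. Let $\alpha_0,\alpha_1,\ldots$ be a path up the tree,
starting at level at most $n_0$. Suppose that each $\alpha_i$ has at least $d-e$ children
in $k(\alpha_i)$, and that there are $b_i\in k(\alpha_i)^\times$ with
\[ k(\alpha_{i+1})=k(\alpha_i)\big(b_i^{1/e}\big)
\quad\text{and}\quad v(b_{i+1})=\frac{v(b_i)}{e}+\eps .\]
Suppose also that $|v(b_0)|\leq 2$ and $v(b_0)\neq\eps e/(e-1)$.
Then the local group of $G_\infty$ at $\alpha_i$ contains an $e$-cycle for all $i\geq i_0$,
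where $i_0$ depends only on $d$ and $n_0$.
\end{lemma}

\begin{proof}
We have $v(b_i)=\eps e/(e-1)+se^{-i}$ for some $s\neq 0$.
Since $[k(\alpha_0):k]\leq d^{n_0}$, the number $s$ lies in a finite set depending only
on $d$ and $n_0$. The value group of $k(\alpha_i)$ is generated by that of $k(\alpha_0)$
together with $v(b_1),\ldots,v(b_i)$.
For $i$ beyond a bound of the required kind, every prime dividing $e$ divides the
denominator of $v(b_i)$ at least as often as it divides that of any other generator.
Then $v(b_i)$ is not divisible in this value group by any such prime.
So $k(\alpha_{i+1})/k(\alpha_i)$ is cyclic of degree $e$.
A generator of its Galois group permutes $e$ children cyclically and fixes the other $d-e$.
\end{proof}

\begin{prop}
\label{prop:local}
There is an integer $N\geq 2$, independent of $x_0$, such that for every $n\geq N$:
\begin{enumerate}
\item for each $e\in\{d,d-2,3\}$, some local group at level $n$ contains an $e$-cycle;
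\item $K_{n+1}\neq K_n$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), we find a path as in Lemma~\ref{lem:path} at each of the three places,
with $n_0$ independent of $x_0$.
Each description of the children of a node below comes from the Newton polygon
and Hensel's lemma, applied after rescaling by $b^{1/e}$ where appropriate.

\medskip
\noindent\textbf{Case 1}: $v=v_1$ and $e=d$.
Let $\pi$ be a uniformizer of $K_v$, and put $w:=z-z_0$. By our choices,
\begin{equation}
\label{eq:model}
f(z)-z_0=\lambda\,\frac{w^d+\pi^2h(w)}{z(z-1)},
\qquad h\in\OO_v[w],\quad \deg h<d .
\end{equation}
The children of a node $\alpha$ are the solutions of $w^d+\pi^2h(w)=bz(z-1)$,
where $b:=(\alpha-z_0)/\lambda$.
If $0\leq v(\alpha-z_0)<1$, then $1\leq v(b)<2$, and each child has $v(w)=v(b)/d$
and generates $k(\alpha)(b^{1/d})$. Thus Lemma~\ref{lem:path} applies with $\eps=1$,
provided that we find a node $\alpha_0$ at a bounded level with
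\[ 0\leq v(\alpha_0-z_0)<1 \quad\text{and}\quad v(\alpha_0-z_0)\neq 1/(d-1). \]

If $v(x_0-z_0)=0$, take $\alpha_0=x_0$. If $v(x_0-z_0)<0$, then $v(b)\leq 0$ at the root,
and reducing the equation shows that some child has $v(w)=0$.
Otherwise, $x_0$ lies in the disk $\mathcal{D}:=\{v(w)\geq 1\}\subseteq\overline{K_v}$.
By \eqref{eq:model}, $f$ maps $\mathcal{D}$ into itself and multiplies distances there
by at most $|\pi|$.
If all nodes at level $n+1$ lie in $\mathcal{D}$, then $f^{-1}(x_0)\subseteq f^n(\mathcal{D})$
has diameter at most $|\pi|^{n+1}$.
However, the diameter of $f^{-1}(x)$ is a continuous function of $x$ on the compact set
$\mathcal{D}\cap K_v$, and it is positive by Lemma~\ref{lem:g}(4).
So some node at a bounded level lies outside $\mathcal{D}$.
Let $\alpha_0$ be such a node of least level. Its parent has $v(b)\geq 2$, and hence
\[ 1>v(\alpha_0-z_0)\geq 2/d>1/(d-1). \]

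\medskip
\noindent\textbf{Case 2}: $v=v_2$ and $e=d-2$.
The children of $\alpha$ are the solutions of $A(z)=bz(z-1)$, where $b:=(\alpha-t)/\lambda$.
Call $\alpha$ \emph{central} if $v(\alpha-t)>0$.
If $\alpha$ is not central, then $v(b)\leq-1$.
In that case $\alpha$ has one child congruent to $0$ and one congruent to $1$,
both in $k(\alpha)$. Each of its other $d-2$ children has valuation $v(b)/e$
and generates $k(\alpha)(b^{1/e})$. None of these children is central.
Since $g'(t)$ is a unit, any node $\alpha$ has at most one central child,
and that child lies in $k(\alpha)$.

Consequently there is a noncentral node at level $1$, and a node $\alpha_0\equiv 0$ at level $2$.
Let $\alpha_{i+1}$ be a nonintegral child of $\alpha_i$.
Then Lemma~\ref{lem:path} applies, with $\eps=-1$ and $v(b_0)=-1$.

\medskip
\noindent\textbf{Case 3}: $v=v_3$ and $e=3$.
Write $A(z)-g(\eta)z(z-1)=(z-\eta)^3h(z)$, and recall that $f(\eta)\equiv\eta$.
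The children of $\alpha$ are the solutions of $(z-\eta)^3h(z)=bz(z-1)$,
where $b:=(\alpha-f(\eta))/\lambda$.
If $v(b)>0$, then $d-3$ children lie in $k(\alpha)$ and are congruent to the roots of $h$.
The other three have $v(z-\eta)=v(b)/3$ and generate $k(\alpha)(b^{1/3})$.
If $v(b)=0$, then all children are integral and not congruent to $\eta$.
If $v(b)<0$, then some child is congruent to $0$.

In every case, the root has a child $\alpha_0$ with $v(\alpha_0-\eta)=0$, so that $v(b_0)=1$.
Let $\alpha_{i+1}$ be a child of $\alpha_i$ congruent to $\eta$.
Inductively, $v(\alpha_{i+1}-\eta)=v(b_i)/3<1/2$.
So Lemma~\ref{lem:path} applies, with $\eps=1$. This proves (1).

\medskip

For (2), return to Case~2. Let $\Lambda_n\subseteq\QQ$ be the group generated by $\ZZ$
and the valuations of the nonintegral nodes at levels at most $n$.
All central nodes lie in $k$. Hence, on any path from the root, the first noncentral node
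has degree at most $d$ over $k$. Each later step enlarges the value group at most by the
valuation of a nonintegral node.
The value group of $kK_n$ therefore lies between $\Lambda_n$ and $\Lambda_n+\frac{1}{d!}\ZZ$.

Let $2^{s_n}$ be the largest power of $2$ dividing $[\Lambda_n:\ZZ]$.
There is a node of valuation $-1/(d-2)$ at level $3$, so $s_3\geq 1$.
A nonintegral node $\alpha$ has a child of valuation $(v(\alpha)-1)/(d-2)$, so
$s_{n+1}>s_n$ for all $n\geq 3$.
For $n\geq d+2$, it follows that $2^{s_n}$ is the exact power of $2$ dividing $[kK_n:k]$.
Hence $K_{n+1}\neq K_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1} for $d\geq 4$]
We check the hypotheses of Theorem~\ref{thm:criterion} for $f$.
Proposition~\ref{prop:twoprimes} is (a).
The Galois group of $f(z)=x$ over $K(x)$ is transitive, and inertia over $\infty$
and over $f(\eta)$ supplies a $(d-2)$-cycle and a $3$-cycle. So Lemma~\ref{lem:Sd} gives (b).

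For (c), take $N$ from Proposition~\ref{prop:local}, and suppose that $G_N=\Aut(T_N)$.
If $n\geq N$ and $G_\infty$ is transitive on $X_n$, then the local groups at level $n$
are conjugate. By Proposition~\ref{prop:local}(1) and Lemma~\ref{lem:Sd}, they are all $S_d$,
and so $G_\infty$ is transitive on $X_{n+1}$.
By induction, $G_\infty$ is locally full.
By Proposition~\ref{prop:local}(2), it is nondegenerate.

Finally, a conjugacy between two of our functions fixes $\infty$, which is the only fixed
critical point of even local degree, and so it permutes the other poles $0$ and $1$.
It is therefore $z$ or $1-z$. Thus the infinitely many choices of $t$ give infinitely
many conjugacy classes.
\end{proof}

\end{document}
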